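\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exm}[subsection]{Example}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
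\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\SBl}{\mathrm{SBl}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\logSH}{\mathrm{logSH}}
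\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Log}{\ell\mathrm{og}}
\newcommand{\Gmlog}{\mathbb{G}_m^{\log}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}
\title{Logarithmic cohomology theories over $\F_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park's logarithm functor extends a cohomology theory from smooth schemes to log schemes, provided that the theory is logarithmic. We prove that every $\P^1$-spectrum of Zariski sheaves over $\F_1$ is logarithmic. No base scheme, Nisnevich descent, or blow-up excision is needed. The result therefore covers localizing invariants of ring spectra, and it identifies $\logSH(\F_1)$ with the $\P^1$-stabilization of Zariski sheaves. The analogous statement for $S^1$-spectra, which holds over schemes, is false over $\F_1$. We compute the obstruction in terms of preorders on lattices and thereby determine all logarithmic sheaves over $\F_1$. We also treat torus actions and algebraic stacks.
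\end{abstract}
\maketitle

\section{Introduction}

Many cohomology theories of schemes have versions in which classes may acquire logarithmic poles along a divisor. Park \cite{ParkI} found a uniform way to produce these versions. His construction involves only toric geometry, whereas the known proofs that it works involve a base scheme. In this paper we determine exactly when it works without a base.

\subsection{Logarithmic sheaves over a scheme}

Let $S$ be a separated noetherian scheme of finite dimension, and let $\cF$ be a Zariski sheaf of spectra on $\Sm/S$. Park defined a sheaf $\Log\cF$ on smooth schemes with strict normal crossing boundary by taking a colimit of the values of $\cF$ on toric blow-ups. With $\square:=(\P^1,\infty)$, he calls $\cF$ \emph{logarithmic} if the canonical morphism
\begin{equation}
\label{eq.log}
\cF(X)\to \Log\cF(X\times\square^n)
\end{equation}
is an isomorphism for all $X\in\Sm/S$ and $n\geq 0$. His main theorem \cite[Theorem A]{ParkI} says that $\Kth$, $\THH$, $\TC$, Hodge cohomology, and motivic cohomology over a perfect field are logarithmic. It leads to the log cyclotomic trace, and it rests on a long computation with Chow groups \cite{ParkII}.

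Two recent papers go further. Let $\logSH_{S^1}(S)$ and $\logSH(S)$ be the $\infty$-categories of Binda--Park--{\O}stv{\ae}r \cite{BPO}. Chen \cite{Chen} showed that algebraic cobordism over a regular base is logarithmic, and that restriction to $\Sm/S$ identifies $\logSH_{S^1}(S)$ with the logarithmic Nisnevich sheaves. Park \cite{ParkMS} then showed that every object of the $\infty$-category $\MS(S)$ of Annala--Hoyois--Iwasa \cite{AHI} is logarithmic, and he deduced $\MS(S)\simeq\logSH(S)$. The objects of $\MS(S)$ satisfy Nisnevich descent and elementary blow-up excision by definition. Park's proof uses this excision as well as results of \cite{AHI} and \cite{Hoy} about $\MS(S)$.

\subsection{Logarithmic sheaves over \texorpdfstring{$\F_1$}{F1}}

The functor $\Log$ and the condition \eqref{eq.log} also make sense on the category $\Sm/\F_1$ of smooth toric monoid schemes \cite[Definitions 4.17, 4.29]{ParkI}. This is the universal case: a sheaf $\cF$ on $\Sm/S$ is logarithmic as soon as the sheaves $\cF(X\times -)$ on $\Sm/\F_1$ are. Only monomial maps exist over $\F_1$, so there are no translations of $\A^1$ and no elementary matrices. Our first result is that the invertibility of $\P^1$ is nevertheless enough.

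\begin{thmalpha}[See Theorem \ref{main} and Corollary \ref{examples}]
\label{thm.A}
Let $\cC$ be an idempotent complete stable symmetric monoidal $\infty$-category, and let $M\colon\Sm/\F_1\to\cC$ be a symmetric monoidal functor satisfying Zariski descent. If $\fib(M(\P^1)\to\unit)$ is invertible, then $\varphi\circ M$ is logarithmic for every exact functor $\varphi\colon\cC^\op\to\Sp$. In particular, the following sheaves are logarithmic.
\begin{enumerate}
\item[\textup{(1)}] The terms of every object of $\Sp_{\P^1}(\Sh_\Zar(\Sm/\F_1,\Sp))$.
\item[\textup{(2)}] The terms of every object of $\Sp_{\P^1}(\Sh_\Zar(\Sm/S,\Sp))$.
\item[\textup{(3)}] The sheaf $Y\mapsto E(\cA\otimes\Perf(Y_\Sph))$ on $\Sm/\F_1$, for every localizing invariant $E$ and every small idempotent complete stable $\infty$-category $\cA$.
\end{enumerate}
\end{thmalpha}

Here $Y_\Sph$ is the toric scheme over the sphere spectrum associated with $Y$. Part (2) contains \cite[Theorem A]{ParkI} and the logarithmicity theorem of \cite{ParkMS}, and it removes both Nisnevich descent and blow-up excision from the latter. Part (3) includes $\Kth$, $\THH$, and $\TC$ over an arbitrary ring spectrum.

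As a consequence, log structures are not needed to define $\logSH(\F_1)$.

\begin{thmalpha}[See Theorem \ref{comparison}]
\label{thm.B}
There is an equivalence of symmetric monoidal $\infty$-categories
\[
\Sp_{\P^1}(\Sh_\Zar(\Sm/\F_1,\Sp))\simeq\logSH(\F_1).
\]
Under this equivalence, the motive of $(\A^1,0)$ is a canonical direct summand of the motive of $\G_m$.
\end{thmalpha}

\subsection{Classification of logarithmic sheaves}

In view of Chen's theorem, one would expect every object of $\logSH_{S^1}(\F_1)$ to restrict to a logarithmic sheaf. This turns out to be false, and the failure can be computed exactly.

For a lattice $N$, let $T_N$ be the torus with cocharacter lattice $N$, and let $T_N^{\log}$ be a smooth toric compactification of $T_N$ with its full boundary. Let $\Ord(N)$ be the profinite set of translation invariant total preorders on $N$. We write $\Sph^{\Ord(N)}$ for the $\E_\infty$-ring of locally constant $\Sph$-valued functions on it.

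\begin{thmalpha}[See Theorem \ref{classification}]
\label{thm.C}
If $\cF$ is the restriction of $\cH\in\logSH_{S^1}(\F_1)$ to $\Sm/\F_1$, then for $X\in\Sm/\F_1$ there is a natural isomorphism
\[
\Log\cF(X)\simeq\int^{N}\cH(X\times T_N^{\log})\otimes\Sph^{\Ord(N)},
\]
where the coend is taken over the category of lattices. A Zariski sheaf of spectra on $\Sm/\F_1$ is logarithmic if and only if it is the restriction of some $\cH$ such that $\cH(X)$ maps isomorphically to this coend for every $X$.
\end{thmalpha}

For example, $\Z$ has three preorders. Hence the $\A^1$-invariant sheaf $\Sph[\G_m]$ satisfies $\Log(\Sph[\G_m])(\pt)\simeq\Sph^{\oplus 3}$ and is not logarithmic. We deduce in Corollary \ref{counter} that Theorem \ref{thm.A}(1) fails for sequential $\P^1$-spectra. This confirms the expectation in \cite[Remark 2.2]{ParkI} that sequential spectra do not model $\SH(\F_1)$.

\subsection{Torus actions}

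A line bundle $\cL$ on an algebraic stack need not be locally trivial. For stacks, one should therefore allow the pairs $(\P(\cL\oplus\cO),\P(\cL))$ in place of $\square$ in \eqref{eq.log}. The universal case is that of toric monoid schemes with an action of a fixed torus. We write $\A^1(\chi)$ and $\square(\chi)$ for $\A^1$ and $\square$ with the action through a character $\chi$.

\begin{thmalpha}[See Theorem \ref{equivariant}]
\label{thm.D}
Let $M$ be as in \textup{Theorem \ref{thm.A}}, but defined on smooth toric monoid schemes with an action of a fixed torus. Then the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(1)}] For every $\cF=\varphi\circ M$, every $X$, and all characters $\chi_1,\ldots,\chi_n$, we have
\[
\cF(X)\xrightarrow{\simeq}\Log\cF(X\times\square(\chi_1)\times\cdots\times\square(\chi_n)).
\]
\item[\textup{(2)}] For every $\chi$, the functor $M$ satisfies excision for the blow-up of $\A^1(\chi)\times\A^1$ at the origin.
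\end{enumerate}
\end{thmalpha}

Only $\P^1$ with the trivial action is assumed to be invertible here. The theorem applies to motivic spectra and to localizing invariants of stacks, see Example \ref{stacks}.

\subsection{Method of proof}

The proof of Theorem \ref{thm.A} has two new ingredients, and it does not use \cite{ParkII}. The first is a splitting, valid for every sheaf, in which the failure of $\square$-invariance occurs twice as a summand of the reduced cohomology of $\P^1$ (Proposition \ref{splitting}). The inversion of $\P^1$ exchanges the two copies. When $\P^1$ is invertible, the inversion also acts by a scalar, so both copies vanish. The second is a decomposition of $M(\G_m)$ into parts of positive, zero, and negative weight (Theorem \ref{signs}). It takes over the role of blow-up excision, and it is also the origin of the preorders in Theorem \ref{thm.C}.

Several ideas come from earlier work. The use of power maps in Proposition \ref{zero} is due to Park \cite[\S 3]{ParkMS}. The gluing of monomial homotopies in the proof of Theorem \ref{thm.D} is due to Chen \cite{Chen}, see also \cite[Proposition 4.3]{ParkMS}. Lemma \ref{degree} and Proposition \ref{bass} have counterparts in $\MS(S)$, namely \cite[Proposition 5.2]{Hoy} and \cite[Corollary 4.11]{AHI}. The summand in Theorem \ref{thm.B} is modeled on Rognes' replete bar construction \cite{Rog}.

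\subsection*{Notation and conventions}

We follow the notation of \cite{ParkI}. Unless otherwise stated, a sheaf is a Zariski sheaf of spectra. Tensor products in stable $\infty$-categories are exact in each variable.

\medskip

\begin{tabular}{l|l}
$\Sch$ & separated noetherian schemes of finite dimension\\
$\pt$ & $\Spec(\F_1)$\\
$\A_\N$, $\square'$, $\Gmlog$ & $(\A^1,0)$, $(\P^1,0)$, $(\P^1,0+\infty)$\\
$\Sph[Y]$ & sheaf of spectra represented by $Y\in\Sm/\F_1$\\
$\omega_\sharp$ & restriction of sheaves from $\SmlSm/\F_1$ to $\Sm/\F_1$\\
$\Sp_{\P^1}$ & formal inversion of the pointed $\P^1$, see \cite[Definition 2.6]{Rob}\\
$\psi^k$ & toric endomorphism given by multiplication by $k\geq 1$ on a fan\\
$\iota$ & inversion $z\mapsto z^{-1}$ on $\G_m$ or $\P^1$
\end{tabular}

\section{Logarithm and Suslin functors}
\label{sec.functors}

In this section, we recall the two functors from \cite{ParkI} that we need, and we prove a splitting that measures their difference.

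\begin{const}
An object $Y$ of $\Sm/\F_1$ is given by a smooth fan in a lattice $N_Y$. We identify rays with their primitive generators. A morphism in $\Sm/\F_1$ is a morphism of fans followed by the inclusion of an orbit closure.

An object $W$ of $\SmlSm/\F_1$ consists of $\ul{W}\in\Sm/\F_1$ and a set of rays, called the boundary rays. The cones without boundary rays form the open subscheme $W^\circ:=W-\partial W$. A morphism $W'\to W$ is a morphism $\ul{W'}\to\ul{W}$ that carries $W'^\circ$ into $W^\circ$. See \cite[Appendices B, C]{ParkI} for these descriptions.

The affine open subscheme $W_\sigma$ associated with a cone $\sigma$ has the form $\A_\N^r\times\A^s\times\G_m^t$, and every Zariski covering of $W_\sigma$ contains $W_\sigma$. Hence a sheaf $\cH$ is the same as a presheaf on the affine objects, and
\[
\cH(W)\simeq\lim_\sigma\cH(W_\sigma).
\]
This limit is finite, so colimits of sheaves are computed objectwise. The same remarks apply to $\Sm/\F_1$.
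\end{const}

\begin{const}
An \emph{admissible blow-up} of $W\in\SmlSm/\F_1$ is a smooth subdivision of its fan that retains all cones of $W^\circ$, where the new rays are boundary rays. The admissible blow-ups form a poset $\Adm_W$.

Each cone of $W\times\square^n$ is the product of a cone of $W^\circ$ and a cone containing no ray of $W^\circ$. An admissible blow-up of $W\times\square^n$ is \emph{standard} if it is induced by a subdivision of the subfan formed by the cones of the second kind. The standard blow-ups form a poset $\SBl_W^n$.

For a sheaf $\cF$ on $\Sm/\F_1$, we set
\[
\Log\cF(W):=\colim_{n\in\bDelta^\op}\ \colim_{Y\in(\SBl_W^n)^\op}\cF(\ul{Y}),
\qquad
\Psi\cF(W):=\colim_{n\in\bDelta^\op}\ \colim_{Y\in\Adm_{W\times\square^n}^\op}\cF(\ul{Y}).
\]
The cosimplicial structure on $\square^\bullet$ is built from projections, diagonals, and the points $0$ and $1$. In the notation of \cite{ParkI}, we have $\Psi=\mathrm{Sing}^\square L_\Adm\omega^\sharp$. We use the following facts from that paper.
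\begin{enumerate}
\item[(P1)] Admissible blow-ups admit a calculus of right fractions, and $\square$ is an interval object of $\SmlSm/\F_1[\Adm^{-1}]$. The presheaf $\Psi\cF$ is the localization of $W\mapsto\cF(\ul{W})$ with respect to admissible blow-ups and the projections $W\times\square\to W$. See \cite[Propositions 2.5, 3.10, Constructions 3.7, 3.11]{ParkI}.
\item[(P2)] The $\infty$-category $\logSH_{S^1}(\F_1)$ consists of the sheaves on $\SmlSm/\F_1$ that invert these two classes of morphisms. See \cite[Definition 2.9, Theorem 2.15]{ParkI}.
\item[(P3)] The poset $\SBl_W^n$ is cofiltered. The pro-object $\widehat{W}^n:=(\ul{Y})_{Y\in\SBl_W^n}$ is functorial in $W$ and $[n]\in\bDelta$, compatibly with its dense open subscheme $W^\circ\times\A^n$. The presheaf $\Log\cF$ is a sheaf. See \cite[Propositions 4.7, 4.13, 4.14, 4.26]{ParkI}.
\end{enumerate}

There is a natural morphism $\Log\cF\to\Psi\cF$. Directly from the definition of standard blow-ups, we have
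\begin{align}
\label{eq.product}
\Log\cF(X\times W)&\simeq\Log(\cF(X\times-))(W)&&\text{naturally in $X\in\Sm/\F_1$ and $W$,}\\
\label{eq.torus}
\Log\cF(W)&\simeq\Psi\cF(W)&&\text{if $W^\circ$ is a torus.}
\end{align}
We say that $\cF$ is \emph{logarithmic} if \eqref{eq.log} is an isomorphism for all $X\in\Sm/\F_1$ and $n\geq 0$.
\end{const}

\begin{lem}
\label{adjoint}
The presheaf $\Psi\cF$ is a sheaf. Hence $\Psi$ is the symmetric monoidal left adjoint of
\[
\omega_\sharp\colon\logSH_{S^1}(\F_1)\to\Sh_\Zar(\Sm/\F_1,\Sp).
\]
\end{lem}
\begin{proof}
By \cite[Lemma 2.14]{ParkI}, every admissible blow-up of $W_\sigma$ is dominated by a sequence of admissible star subdivisions. Such a sequence extends to $W$. Hence $\Adm_W^\op\to\Adm_{W_\sigma}^\op$ is cofinal. Since $\lim_\sigma$ commutes with colimits, $W\mapsto\colim_{Y\in\Adm_W^\op}\cF(\ul{Y})$ is a sheaf, and so is $\Psi\cF$. The second claim follows from (P1) and (P2).
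\end{proof}

\begin{lem}
\label{vanishing}
A sheaf on $\SmlSm/\F_1$ is zero if it vanishes on all $\A^s\times\G_m^t\times\square^n$, or if it vanishes on all $\A_\N^r\times\G_m^t\times\square^n$. In particular, $\omega_\sharp$ is conservative on $\logSH_{S^1}(\F_1)$.
\end{lem}
\begin{proof}
The object $\square$ is covered by $\A^1$ and $\A_\N$, whose intersection is $\G_m$. By induction on $r$ in the first case and on $s$ in the second case, the sheaf vanishes on all $\A_\N^r\times\A^s\times\G_m^t\times\square^n$.
\end{proof}

\begin{prop}
\label{logpsi}
If $\cF$ is logarithmic, then $\Log\cF\to\Psi\cF$ and $\cF\to\omega_\sharp\Psi\cF$ are isomorphisms.
\end{prop}
\begin{proof}
Apply the first case of Lemma \ref{vanishing} to the cofiber of $\Log\cF\to\Log\cF(-\times\square)$. This shows that $\Log\cF$ is $\square$-invariant. Then the cofiber of $\Log\cF\to\Psi\cF$ is $\square$-invariant, so it vanishes by \eqref{eq.torus} and the second case of Lemma \ref{vanishing}. The last claim follows by restriction.
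\end{proof}

For a sheaf $\cH$ on $\SmlSm/\F_1$, we set
\[
\cH(W;Z):=\cofib(\cH(W)\to\cH(W\times Z)).
\]

\begin{prop}
\label{splitting}
Let $\cF$ be any sheaf on $\Sm/\F_1$, and assume that $W^\circ$ is a torus. Then the natural morphism
\[
\Log\cF(W;\P^1)\to\Log\cF(W;\square)\oplus\Log\cF(W;\square')\oplus\Psi\cF(W;\P^1)
\]
is an isomorphism.
\end{prop}
\begin{proof}
Over $\P^1-\infty$, the morphisms $\square\to\P^1$ and $\Gmlog\to\square'$ are isomorphisms. Over $\P^1-0$, the same holds with $\square$ and $\square'$ exchanged. Hence every sheaf $\cH$ gives a fiber sequence
\[
\cH(W;\P^1)\to\cH(W;\square)\oplus\cH(W;\square')\to\cH(W;\Gmlog).
\]
Compare these sequences for $\Log\cF$ and $\Psi\cF$. The right terms agree by \eqref{eq.torus}, so the square formed by the left and middle terms is cartesian. The middle term for $\Psi\cF$ vanishes by (P1), since $\square'\simeq\square$.
\end{proof}

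\section{Weights on the multiplicative group}
\label{sec.weights}

The Hochschild homology of $\G_m$ is graded by the integers, and its positive part is the reduced Hochschild homology of $\A^1$. In this section, we show that the sign of this grading survives in every theory in which $\P^1$ is invertible.

\begin{df}
Let $\cC$ be an idempotent complete stable symmetric monoidal $\infty$-category. A \emph{realization} is a symmetric monoidal functor $M\colon\Sm/\F_1\to\cC$ that sends Zariski distinguished squares to cocartesian squares. We set
\[
\widetilde{M}(Y):=\fib(M(Y)\to\unit),\qquad\L:=\widetilde{M}(\P^1).
\]
These are direct summands of $M(Y)$ and $M(\P^1)$. We call $M$ \emph{$\P^1$-stable} if $\L$ is invertible.
\end{df}

Fix a realization $M$. We write $[f]:=M(f)$ for a morphism $f$. Multiplication makes
\[
G:=M(\G_m),\quad A:=M(\A^1),\quad A':=M(\P^1-0),\quad G_N:=M(T_N)
\]
into augmented commutative algebras. For every $Y\in\Sm/\F_1$, we have an isomorphism of $G_{N_Y}$-modules $M(Y)\simeq\colim_\sigma M(Y_\sigma)$.

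For a commutative algebra $R$ in $\cC$, we set $\pi_0R:=\pi_0\Hom(\unit,R)$. An idempotent $e\in\pi_0R$ splits every $R$-module $X$ functorially as $eX\oplus(1-e)X$. For example, $[0]\in\pi_0A$ is an idempotent with $[0]A\simeq\unit$. We write $e\leq e'$ if $ee'=e$.

\begin{df}
\label{df.sign}
Let $p_+\in\pi_0G$ be an idempotent, and set $p_-:=\iota_*(p_+)$. For a cocharacter $v\in N$, consider the following idempotents of $\pi_0G_N$:
\[
[v>0]:=v_*(p_+),\qquad[v\geq 0]:=1-[-v>0],\qquad[v=0]:=[v\geq 0][-v\geq 0].
\]
We call $p_+$ a \emph{sign structure} if it satisfies the following conditions.
\begin{enumerate}
\item[(S1)] The images of $p_+$ and $p_-$ in $\pi_0A$ are $[1]-[0]$ and $0$, and $p_+G\to p_+A$ is an isomorphism.
\item[(S2)] We have $[v\geq 0][w\geq 0]\leq[v+w\geq 0]$ for all lattices $N$ and $v,w\in N$.
\end{enumerate}
Condition (S1) implies $p_+p_-=0$. We set $p_0:=1-p_+-p_-$ and $G_0:=p_0G$.
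\end{df}

By Construction \ref{ord}, a sign structure yields a homomorphism of Boolean algebras
\begin{equation}
\label{eq.boolean}
\{\text{clopen subsets of }\Ord(N)\}\to\{\text{idempotents of }\pi_0G_N\}
\end{equation}
that is natural in $N$. The trivial preorder is an isolated point of $\Ord(N)$. We denote its image by $e_0$. In any basis of $N$, we have $e_0=p_0\otimes\cdots\otimes p_0$.

\begin{prop}
\label{complete}
Assume that $M$ has a sign structure, and let $Y\in\Sm/\F_1$ be proper. Then we have
\[
M(Y)\simeq e_0M(Y)\simeq\colim_\sigma e_0M(Y_\sigma),
\qquad
e_0M(Y_\sigma)\simeq G_0^{\otimes(\dim Y-\dim\sigma)}.
\]
\end{prop}
\begin{proof}
The last isomorphism follows from $p_0A\simeq\unit$. For $m\in\Hom(N_Y,\Z)$, let $e_m$ be the image under \eqref{eq.boolean} of the set of preorders that have the same sign as $m$ on every ray of $Y$. By Lemma \ref{farkas}, $1-e_0$ is a finite sum of idempotents $e_m$ with $m\neq 0$. Fix such an $m$ and set $D(\sigma):=e_mM(Y_\sigma)$. We need to show $\colim_\sigma D(\sigma)\simeq 0$.

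By (S1), we have $D(\sigma)\simeq 0$ if $m$ is negative on some ray of $\sigma$. Otherwise, $D(\sigma\cap m^\perp)\to D(\sigma)$ is an isomorphism. Filter $D$ by the subdiagrams supported on the cones with at least $k$ rays in $m^\perp$. The graded pieces are direct sums of diagrams $D_\tau$ indexed by the cones $\tau\subset m^\perp$. Here $D_\tau$ is constant with value $D(\tau)$ on the cones obtained from $\tau$ by adding rays with $m>0$, and it is zero elsewhere.

Let $P$ be the poset of cones containing $\tau$, and let $P'\subset P$ consist of those having a ray outside $\tau$ with $m\leq 0$. Both posets are closed upwards, so
\[
\colim D_\tau\simeq\cofib\big(\lvert P'\rvert_+\otimes D(\tau)\to\lvert P\rvert_+\otimes D(\tau)\big).
\]
The poset $P$ has an initial object. It is the poset of cones of the complete fan of the orbit closure $V(\tau)$, on whose lattice $m$ is a nonzero linear form. Hence $P'$ is contractible by Lemma \ref{halfspace}, and $\colim D_\tau\simeq 0$.
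\end{proof}

In the rest of this section, we assume that $M$ is $\P^1$-stable.

\begin{const}
For $X\in\Sm/\F_1$, the diagonal makes $\pi_0\Hom(M(X),\unit)$ a commutative ring, which acts on $\pi_0\Hom(M(X),-)$. A family of endomorphisms $f\colon X\times\P^1\to\P^1$ induces a morphism $M(X)\otimes\L\to\L$. Since $\L$ is invertible, this morphism is $\deg(f)\otimes\id_\L$ for a unique $\deg(f)\in\pi_0\Hom(M(X),\unit)$. The degree is compatible with base change, and it sends composition of families to multiplication. For $z,z'\colon X\to\P^1$, we have
\begin{equation}
\label{eq.degree}
[f(z)]-[f(z')]=\deg(f)\cdot([z]-[z']).
\end{equation}
For a unit $u$ on $X$, let $\langle u\rangle$ be the degree of $z\mapsto uz$. We denote the coordinate of $\G_m$ by $t$.
\end{const}

\begin{lem}
\label{degree}
We have $\langle t^2\rangle=1$. In particular, for even $k$ and $q\in\pi_0G$, the element $\psi^k_*(q)$ acts on $\L$ through the augmentation of $q$.
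\end{lem}
\begin{proof}
The family $z\mapsto t^2z$ is the commutator of $z\mapsto tz$ and $\iota$.
\end{proof}

\begin{prop}
\label{bass}
The morphisms $A\to M(\P^1)$ and $A'\to M(\P^1)$ are homotopic to the augmentations followed by $[1]\colon\unit\to M(\P^1)$.
\end{prop}
\begin{proof}
Set $\delta:=[1]-[0]$ and $h:=\deg(\psi^2)$. Since $\psi^2$ fixes $0$ and $1$, we have $h\delta=\delta$. By \eqref{eq.degree} and Lemma \ref{degree}, the following identities hold in $\pi_0\Hom(G,M(\P^1))$:
\[
[t]-[0]=\langle t\rangle\delta=h\langle t\rangle\delta=h([t]-[0])=[t^2]-[0]=\langle t^2\rangle\delta=\delta.
\]
Hence the projection $x:=[\id]-[1]\colon M(\P^1)\to\L$ vanishes on $\G_m$.

By Zariski descent, there is a morphism $y\colon M(\P^1)\to\L$ that agrees with $x$ on $\A^1$ and vanishes on $\P^1-0$. It vanishes at the point $1$, so $y=\gamma x$ for some $\gamma\in\pi_0\unit$. It follows that $y\circ[\iota]=\deg(\iota)y$. The left-hand side vanishes on $\A^1$, and $\deg(\iota)$ is a unit. Hence $y$ vanishes on $\A^1$, and so does $x$. This proves the claim for $A$. Apply $\iota$ to obtain the claim for $A'$.
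\end{proof}

\begin{thm}
\label{signs}
A $\P^1$-stable realization has a unique sign structure $p_+$. We have $\psi^k_*(p_+)=p_+$ for even $k$. Moreover, for every $k\geq 1$ we have
\begin{equation}
\label{eq.recurrence}
[t^{k+2}]-[t^2]=[t^k]-[1]\quad\text{in }\pi_0\Hom(G,G_0).
\end{equation}
\end{thm}
\begin{proof}
Consider the morphism of commutative algebras $j\colon G\to B:=A\times_\unit A'$. The cofibers of $G\to A\oplus A'$ and $B\to A\oplus A'$ are $M(\P^1)$ and $\unit$. Hence we have a cofiber sequence of $G$-modules
\begin{equation}
\label{eq.bass}
G\xrightarrow{j}B\to\L.
\end{equation}
The second morphism is the difference of the composites $B\to A\to M(\P^1)$ and $B\to A'\to M(\P^1)$. It is null in $\cC$ by Proposition \ref{bass}, so $\pi_0(j)$ is surjective.

Let $b\in\pi_0B$ be the idempotent $([1]-[0],0)$, and consider the following condition on $p\in\pi_0G$:
\begin{equation}
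\label{eq.star}
j(p)=b,\text{ and $p$ acts by zero on }\L.
\end{equation}
Such a $p$ annihilates the kernel of $\pi_0(j)$ by \eqref{eq.bass}. Choose any $q$ with $j(q)=b$. The augmentation of $q$ is zero, and $b$ is fixed by $\psi^k$. Hence $p:=\psi^2_*(q)$ satisfies \eqref{eq.star} by Lemma \ref{degree}. We have $p(p^2-p)=0$, so $p_+:=p^2$ is an idempotent satisfying \eqref{eq.star}.

If $p'$ is another such idempotent, then both $p_+$ and $p'$ annihilate $p_+-p'$, so $p_+=p_+p'=p'$. This applies to $p'=\psi^k_*(p_+)$ for even $k$, again by Lemma \ref{degree}. By \eqref{eq.bass}, an idempotent satisfies \eqref{eq.star} if and only if it satisfies (S1). We have thus shown (S1), the uniqueness, and the invariance under $\psi^k$.

Since $p_-=\psi^2_*(p_-)$, it acts by zero on $\L$. Hence \eqref{eq.bass} yields a cofiber sequence of $G$-modules
\[
(1-p_-)G\to A\to\L.
\]
It suffices to check (S2) for the standard basis of $\Z^2$. In that case it says that $p_-$ annihilates $(1-p_-)G\otimes(1-p_-)G$ for the diagonal action. By the cofiber sequence, we only need to show that $p_-$ annihilates $A\otimes A$, $A\otimes\L$, and $\L\otimes\L$. The action on $A\otimes A$ factors through $G\to A$, which kills $p_-$. For any $G$-module $X$, the element $p_-=\psi^2_*(p_-)$ acts on $X\otimes\L$ as $p_-\otimes\id$ because $\langle t^2\rangle=1$. This settles the other two cases.

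Finally, we have $p_0B\simeq\unit$, so \eqref{eq.bass} identifies the augmentation ideal of $G_0$ with $\L[-1]$ as a $G$-module. The morphism $[t^k]-[1]$ factors through this ideal, on which $[t^2]$ acts trivially. Hence $[t^2]([t^k]-[1])=[t^k]-[1]$, which is \eqref{eq.recurrence}.
\end{proof}

\begin{cor}
\label{frobenius}
Let $Y\in\Sm/\F_1$ be proper of dimension at most $n$, and let $k$ be even. Then $P_{k,n}(\psi^k)$ acts nilpotently on $\widetilde{M}(Y)$, where
\[
P_{k,n}(z):=z(z-k)(z-k^2)\cdots(z-k^n).
\]
\end{cor}
\begin{proof}
Since $\psi^k$ fixes $e_0$, it acts on the diagram $\sigma\mapsto e_0M(Y_\sigma)$, compatibly with the augmentations. Write $G_0\simeq\unit\oplus I$, where $I$ is the augmentation ideal. The poset of cones is contractible. Hence Proposition \ref{complete} expresses $\widetilde{M}(Y)$, together with $\psi^k$, as a finite colimit of direct sums of the objects $I^{\otimes i}$ with $1\leq i\leq n$.

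By \eqref{eq.recurrence}, we have $\psi^{2l}=l\psi^2$ on $I$ for all $l\geq 1$. Hence $\psi^k\circ\psi^k=\psi^{k^2}=k\psi^k$ on $I$, and $\psi^k(\psi^k-k^i)=0$ on $I^{\otimes i}$. An endomorphism of a cofiber sequence that is nilpotent on two terms is nilpotent on the third, so the claim follows.
\end{proof}

\section{Logarithm of \texorpdfstring{$\P^1$}{P1}-spectra}

We now prove Theorem \ref{thm.A}. Let $M\colon\Sm/\F_1\to\cC$ be a $\P^1$-stable realization, let $\varphi\colon\cC^\op\to\Sp$ be an exact functor, and set $\cF:=\varphi\circ M$. For $X\in\Sm/\F_1$, the sheaf $\cF(X\times-)$ has the same form, with $\varphi$ replaced by $\varphi(M(X)\otimes-)$.

\begin{prop}
\label{box}
The sheaf $\Log\cF$ is $\square$-invariant.
\end{prop}
\begin{proof}
We need to show $\Log\cF(W;\square)\simeq 0$ for $W\in\SmlSm/\F_1$. By Zariski descent and \eqref{eq.product}, we may assume $W=\A_\N^r$.

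The scalar $\lambda:=\deg(\iota)\in\pi_0\unit$ acts on $\cF$ and hence on $\Log\cF$. By \eqref{eq.product}, we have
\[
\Log\cF(W;\P^1)\simeq\Log\big(\varphi(\L\otimes M(-))\big)(W),
\]
so $\iota^*$ acts on this spectrum as $\lambda$.

Let $y\in\pi_*\Log\cF(W;\square)$. By Proposition \ref{splitting}, there is a class $z\in\pi_*\Log\cF(W;\P^1)$ that restricts to $y$ on $\square$ and to $0$ on $\square'$. Since $\iota$ exchanges $\square$ and $\square'$, the class $\iota^*z=\lambda z$ restricts to $0$ on $\square$. Hence $\lambda y=0$. As $\lambda$ is a unit, we obtain $y=0$.
\end{proof}

The next proof follows the idea of \cite[Propositions 3.2, 3.4]{ParkMS}. Corollary \ref{frobenius} replaces the arguments there that depend on blow-up excision.

\begin{prop}
\label{zero}
For $X\in\Sm/\F_1$, the morphism $\cF(X)\to\Log\cF(X)$ is an isomorphism.
\end{prop}
\begin{proof}
By \eqref{eq.product}, we may assume $X=\pt$. By \eqref{eq.torus}, the cofiber is the geometric realization $\lvert C_\bullet\rvert$, where
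\[
C_n:=\colim_{Y\in\Adm_{\square^n}^\op}\varphi(\widetilde{M}(\ul{Y})).
\]
The endomorphism $\psi^k$ of $\square$ fixes $0$ and $1$, so it acts on the cosimplicial object $\square^\bullet$. It therefore induces an endomorphism of $\Psi\cF$ under the presheaf $W\mapsto\cF(\ul{W})$. By the universal property in (P1), this endomorphism is homotopic to the identity. Hence $\psi^k$ acts trivially on $\pi_*\lvert C_\bullet\rvert$.

Let $x\in\pi_*\lvert C_\bullet\rvert$, and choose $n$ such that $x$ comes from the $n$-skeleton. Let $k$ be even. By Corollary \ref{frobenius}, $P_{k,n}(\psi^k)$ is locally nilpotent on $\pi_*C_i$ for $i\leq n$, and hence on the homotopy groups of the $n$-skeleton. It follows that $x$ is annihilated by a power of the integer
\[
P_{k,n}(1)=(1-k)(1-k^2)\cdots(1-k^n).
\]
Taking $k=2$, we see that $x$ has finite order $d$. Taking $k=2d$, we see that $x$ is annihilated by an integer congruent to $1$ modulo $d$. Hence $x=0$.
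\end{proof}

\begin{thm}
\label{main}
For every $\P^1$-stable realization $M\colon\Sm/\F_1\to\cC$ and every exact functor $\varphi\colon\cC^\op\to\Sp$, the sheaf $\varphi\circ M$ is logarithmic.
\end{thm}
\begin{proof}
Combine Propositions \ref{box} and \ref{zero}.
\end{proof}

By a \emph{localizing invariant} we mean a functor from small idempotent complete stable $\infty$-categories to spectra that sends localization sequences to fiber sequences. We impose no continuity, so $\TC$ is an example. For $Y\in\Sm/\F_1$, the spectral scheme $Y_\Sph$ is glued from the monoid algebras $\Sph[\sigma^\vee]$.

\begin{cor}
\label{examples}
The sheaves listed in \textup{Theorem \ref{thm.A}(1)--(3)} are logarithmic.
\end{cor}
\begin{proof}
(1) Take $M(Y):=\Sigma^\infty_{\P^1}Y_+$. The $n$th term of a $\P^1$-spectrum $E$ is obtained from $\varphi:=\hom(-,\L^{\otimes n}\otimes E)$.

(2) For a sheaf $\cF$ on $\Sm/S$ with $S\in\Sch$ and $X\in\Sm/S$, we have $\Log\cF(X\times\square^n)\simeq\Log(\cF(X\times-))(\square^n)$ by \cite[Proposition 5.14]{ParkI}. Take $M(Y):=\Sigma^\infty_{\P^1}(S\times Y)_+$ and $\varphi:=\hom(\Sigma^\infty_{\P^1}X_+\otimes-,E)$ for an arbitrary $\P^1$-spectrum $E$.

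(3) Working in a larger universe, let $U$ be the universal functor with values in an idempotent complete stable $\infty$-category $\cN$ that sends localization sequences to fiber sequences. Tensor products preserve localization sequences, so $U$ is symmetric monoidal, cf.\ \cite{BGT}. Set
\[
M(Y):=U(\Perf(Y_\Sph))\in\cN^\op.
\]
This is a realization by the K\"unneth formula and Thomason's localization theorem for perfect complexes. The decomposition $\Perf(\P^1_\Sph)=\langle\cO,\cO(1)\rangle$ of \cite[\S 7.2.2]{SAG} gives $\L\simeq\unit$. Finally, $E(\cA\otimes-)$ factors through an exact functor $\varphi\colon\cN\to\Sp$.
\end{proof}

\section{Comparison of stable motivic homotopy categories}

In this section, we deduce Theorem \ref{thm.B}. Here and in \S\ref{sec.classification}, we let $M$ denote the canonical functor $\SmlSm/\F_1\to\logSH_{S^1}(\F_1)$. Its restriction to $\Sm/\F_1$ is the realization $Y\mapsto\Psi(\Sph[Y])$. Theorem \ref{signs} does not apply to it, but log structures provide a sign structure directly.

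\begin{lem}
\label{logsigns}
The realization $M$ has a sign structure for which the inclusions of $\G_m$ induce isomorphisms
\[
(1-p_-)G\simeq M(\A_\N),\qquad G_0\simeq M(\Gmlog).
\]
\end{lem}
\begin{proof}
Multiplication makes $\A_\N$ a commutative monoid object. Since $\square'$ is covered by $\A_\N$ and $\P^1-0$ and $M(\square')\simeq\unit$, we have an isomorphism of commutative algebras
\[
G\simeq M(\A_\N)\times_\unit A'.
\]
Set $p_-:=(0,[1]-[\infty])$ and $p_+:=\iota_*(p_-)$. Then $(1-p_-)G\simeq M(\A_\N)$ and $p_-G\simeq p_-A'$. The image of $p_-$ in $\pi_0A$ vanishes because $\G_m\to\A^1$ factors through $\A_\N$. This gives (S1). The diagonal $\G_m\to\A_\N^2$ also factors through $\A_\N$, which gives (S2). For the last isomorphism, cover $\Gmlog$ by two copies of $\A_\N$.
\end{proof}

\begin{thm}
\label{comparison}
The functor $\Psi$ induces an equivalence of symmetric monoidal $\infty$-categories
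\[
\Sp_{\P^1}(\Sh_\Zar(\Sm/\F_1,\Sp))\xrightarrow{\simeq}\logSH(\F_1).
\]
It sends $(1-p_-)\Sigma^\infty_{\P^1}(\G_m)_+$ to $\Sigma^\infty_{\P^1}(\A_\N)_+$.
\end{thm}
\begin{proof}
By \cite[\S 1.3]{AI}, both sides consist of the symmetric $\P^1$-prespectra $(E_n)$ for which the morphisms $E_n\to\Omega_{\P^1}E_{n+1}$ are isomorphisms. The symmetric monoidal adjunction in Lemma \ref{adjoint} extends termwise to symmetric prespectra.

Let $E$ be an object of the left-hand side. By Corollary \ref{examples} and Proposition \ref{logpsi}, the unit $E_n\to\omega_\sharp\Psi E_n$ is an isomorphism for every $n$. The functor $\omega_\sharp$ commutes with $\Omega_{\P^1}$, and it is conservative by Lemma \ref{vanishing}. Hence $(\Psi E_n)$ lies in $\logSH(\F_1)$. The termwise adjunction thus restricts to an adjunction between the two sides. Its unit is an isomorphism and its right adjoint is conservative, so it is an equivalence.

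The last claim follows from Lemma \ref{logsigns} and the uniqueness in Theorem \ref{signs}.
\end{proof}

\section{Logarithm of \texorpdfstring{$S^1$}{S1}-spectra}
\label{sec.classification}

Our goal in this section is Theorem \ref{thm.C}. The main step is to show that the idempotents of Lemma \ref{logsigns} account for all morphisms from the unit to the motive of a torus.

For a lattice $N$, let $T_N^{\log}\in\SmlSm/\F_1$ be given by a complete smooth fan in $N$ all of whose rays are boundary rays. Every morphism $W^\circ\to T_N$ extends uniquely to a morphism from an admissible blow-up of $W$ to $T_N^{\log}$. Hence $T_N^{\log}$ represents $W\mapsto\Hom(W^\circ,T_N)$ on $\SmlSm/\F_1[\Adm^{-1}]$. In particular, $M(T_N^{\log})$ is independent of the fan and functorial in $N$.

\begin{lem}
\label{logtorus}
There is a natural isomorphism $M(T_N^{\log})(W)\simeq\Sph[T_N](W^\circ)$ for $W\in\SmlSm/\F_1$.
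\end{lem}
\begin{proof}
The right-hand side is a sheaf in $W$, and for affine $W$ it is the suspension spectrum of the set $\Hom(W^\circ,T_N)$. By the above representability, it corepresents evaluation at $T_N^{\log}$ on sheaves that invert admissible blow-ups. It inverts admissible blow-ups itself. It is also $\square$-invariant, because $\Hom(X\times\A^1,T_N)=\Hom(X,T_N)$ for $X\in\Sm/\F_1$. We conclude by (P2).
\end{proof}

\begin{const}
Let $\Gamma$ be an integral monoid whose only unit is $0$. For affine $Y\in\Sm/\F_1$ with cone $\sigma$, consider the monoid of homomorphisms $f\colon N_Y\to\Gamma^\gp$ with $f(\sigma)\subset\Gamma$. Let $\cO^\Gamma(Y)$ be its monoid algebra over $\Sph$, so that
\[
\cO^\Gamma(\A^s\times\G_m^t)\simeq\Sph[\Gamma^s\times(\Gamma^\gp)^t].
\]
Morphisms of fans act by composition. The restriction of $f$ to an orbit closure $V(\tau)$ is the induced homomorphism if $f(\tau)=0$, and it is the base point otherwise. This defines a presheaf of pointed monoids on the affine objects, and hence a sheaf of $\E_\infty$-rings $\cO^\Gamma$ on $\Sm/\F_1$.

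The sheaf $\cO^\Gamma$ is functorial for the homomorphisms $\Gamma\to\Gamma'$ that send nonzero elements to nonzero elements. The $f$ with $f(\sigma)=0$ give a morphism $\Sph[T_{\Gamma^\gp}]\to\cO^\Gamma$. We allow $\Gamma^\gp$ to be free of infinite rank here, by taking filtered colimits.
\end{const}

\begin{thm}
\label{orders}
There is an isomorphism of $\E_\infty$-rings
\[
\Sph^{\Ord(N)}\simeq G_N(\pt)\simeq\Log(\Sph[T_N])(\pt)
\]
that is natural in the lattice $N$.
\end{thm}
\begin{proof}
The second isomorphism is \eqref{eq.torus}. The space of morphisms of $\E_\infty$-rings out of $\Sph^{\Ord(N)}$ is the set of homomorphisms from the Boolean algebra of clopen subsets of $\Ord(N)$ to the idempotents of the target. Hence \eqref{eq.boolean} gives a natural morphism $\Sph^{\Ord(N)}\to G_N(\pt)$. It suffices to show that the stalk of $G_N(\pt)$ at every $Q\in\Ord(N)$ is $\Sph$.

Set $K:=Q\cap(-Q)$. The stalk is obtained by inverting $[v>0]$ for $v\in Q\setminus K$ and $[v=0]$ for $v\in K$. Let $G_N'$ be obtained from $G_N$ by inverting only the first family. We claim that
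\begin{equation}
\label{eq.stalk}
G_K(\pt)\to G_N'(\pt)
\end{equation}
is an isomorphism. Granting this, the stalk is
\[
e_0G_K(\pt)\simeq M(T_K^{\log})(\pt)\simeq\Sph
\]
by Lemmas \ref{logsigns} and \ref{logtorus}. The claim is trivial if $K=N$. Assume $K\neq N$, and consider the monoid $\Gamma:=(Q\setminus K)\cup\{0\}$. Its only unit is $0$, and $\Gamma^\gp=N$.

We first show $\Psi\cO^\Gamma\simeq G_N'$. We have $\cO^\N\simeq\Sph[\A^1]/\Sph[\{0\}]$, so $\Psi\cO^\N\simeq p_+G$ by (S1). Since $\Psi$ is symmetric monoidal and preserves colimits, it follows for every free commutative monoid $P$ that $G_{P^\gp}\to\Psi\cO^P$ is the localization at the idempotents $[v>0]$, where $v$ runs over the basis.

Let $P_\bullet\to\Gamma$ be obtained by adjoining $0$ to the standard free resolution of the commutative semigroup $Q\setminus K$. We have $\lvert P_\bullet\rvert\simeq\Gamma$. We also have $\lvert P_\bullet^\gp\rvert\simeq N$, because a commutative monoid and its group completion have the same classifying space. Evaluating on affine objects, we find
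\[
\lvert\cO^{P_\bullet}\rvert\simeq\cO^\Gamma,\qquad\lvert\Sph[T_{P_\bullet^\gp}]\rvert\simeq\Sph[T_N].
\]
Thus $G_N\to\Psi\cO^\Gamma$ is a sifted colimit of localizations of commutative algebras. It is therefore the localization at the images of the inverted idempotents. These images are the $[v>0]$ with $v\in Q\setminus K$, so $\Psi\cO^\Gamma\simeq G_N'$.

The value $\Psi\cF(\pt)$ depends only on the values of $\cF$ on proper objects. To prove that \eqref{eq.stalk} is an isomorphism, it now suffices to show that $\Sph[T_K](Y)\to\cO^\Gamma(Y)$ is an isomorphism for proper $Y\in\Sm/\F_1$. For $f\colon N_Y\to N$, let $B_f$ be the poset of cones of $Y$ having a ray $v$ with $f(v)\notin\Gamma$. Taking the limit over all cones gives
\[
\cO^\Gamma(Y)\simeq\bigoplus_{f\colon N_Y\to N}\fib\big(\Sph\to\Sph^{\lvert B_f\rvert}\big).
\]
Since $\Gamma\cap K=0$, the summands with $f(N_Y)\subset K$ form $\Sph[T_K](Y)$. For any other $f$, the preorder $f^{-1}(Q)$ is nontrivial. By Lemma \ref{farkas}, there is a linear form $m\neq 0$ with the same signs on the rays of $Y$. For a ray $v$, we have $f(v)\in\Gamma$ if $m(v)>0$ and $f(v)\notin\Gamma$ if $m(v)<0$. Hence $B_f$ is contractible by Lemma \ref{halfspace}, and the summand vanishes.
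\end{proof}

\begin{thm}
\label{classification}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] For $\cH\in\logSH_{S^1}(\F_1)$ and $X\in\Sm/\F_1$, there is a natural isomorphism
\[
\Log(\omega_\sharp\cH)(X)\simeq\int^N\cH(X\times T_N^{\log})\otimes\Sph^{\Ord(N)}.
\]
It identifies the canonical morphism from $\cH(X)$ with the morphism $c_X$ given by the term $N=0$.
\item[\textup{(2)}] A sheaf $\cF$ on $\Sm/\F_1$ is logarithmic if and only if $\cF\simeq\omega_\sharp\cH$ for some $\cH\in\logSH_{S^1}(\F_1)$ such that $c_X$ is an isomorphism for every $X$. In this case, we have $\cH\simeq\Log\cF$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Replacing $\cH$ by $\cH(X\times-)$, we may assume $X=\pt$. Consider the evaluation morphism
\[
\cH':=\int^N\cH(T_N^{\log})\otimes M(T_N^{\log})\to\cH.
\]
By Lemma \ref{logtorus}, we have $M(T_N^{\log})(T_{N'}^{\log})\simeq\Sph[\Hom(N',N)]$. Hence $\cH'\to\cH$ is an isomorphism on every $T_{N'}^{\log}$. By Proposition \ref{complete} and Lemma \ref{logsigns}, it is then an isomorphism on every proper $Y\in\Sm/\F_1$. Lemma \ref{logtorus} also gives $\omega_\sharp M(T_N^{\log})\simeq\Sph[T_N]$. Since $\Log$ and $\omega_\sharp$ preserve colimits, we obtain
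\[
\Log(\omega_\sharp\cH)(\pt)\simeq\Log(\omega_\sharp\cH')(\pt)\simeq\int^N\cH(T_N^{\log})\otimes\Log(\Sph[T_N])(\pt).
\]
Now apply Theorem \ref{orders}. The canonical morphism from $\cH(\pt)\simeq\cH'(\pt)$ is induced by the units $\Sph\to\Sph^{\Ord(N)}$, so it is $c_\pt$.

(2) If $\cF$ is logarithmic, take $\cH:=\Psi\cF$ and use Proposition \ref{logpsi} and (1). Conversely, assume $\cF\simeq\omega_\sharp\cH$ with all $c_X$ invertible. It suffices to show that the composite
\[
\theta\colon\Log\cF\to\Psi\cF\to\cH
\]
is an isomorphism. We show by induction on $r$ that it is an isomorphism on $X\times\A_\N^r$ for all $X\in\Sm/\F_1$. The case $r=0$ follows from (1).

Assume the claim for $r$, and set $W:=\A_\N^r$. Replacing $\cH$ by $\cH(X\times-)$, we may assume $X=\pt$. By the induction hypothesis, the composite
\[
\Log\cF(W;\P^1)\to\Psi\cF(W;\P^1)\to\cH(W;\P^1)
\]
is an isomorphism. Hence the first morphism is injective on homotopy groups, and Proposition \ref{splitting} gives $\Log\cF(W;\square)\simeq 0$. It follows that $\theta$ is an isomorphism on $W\times\square$. It is an isomorphism on $W\times\A^1$ and $W\times\G_m$ by the induction hypothesis, and hence on $W\times\A_\N$ by Zariski descent.
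\end{proof}

Recall that $\SH_{S^1}(\F_1)$ consists of the $\A^1$-invariant sheaves on $\Sm/\F_1$, and that $\SH(\F_1):=\Sp_{\P^1}(\SH_{S^1}(\F_1))$. The next result answers the questions in \cite[Remarks 2.2, 2.10]{ParkI}. It also shows that Chen's theorem does not hold over $\F_1$.

\begin{cor}
\label{counter}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] The functor $\omega_\sharp\colon\logSH_{S^1}(\F_1)\to\Sh_\Zar(\Sm/\F_1,\Sp)$ is not fully faithful.
\item[\textup{(2)}] There is a sequential $\P^1$-spectrum in $\SH_{S^1}(\F_1)$ none of whose terms is logarithmic.
\item[\textup{(3)}] The forgetful functors from $\SH(\F_1)$ and $\logSH(\F_1)$ to sequential $\P^1$-spectra are not essentially surjective. In particular, $\P^1$ is not a symmetric object of $\SH_{S^1}(\F_1)$ or of $\logSH_{S^1}(\F_1)$.
\end{enumerate}
\end{cor}
\begin{proof}
Set $\cF:=\Sph[\G_m]\simeq\omega_\sharp M(\Gmlog)$. We have $\cF(\pt)\simeq\Sph$, while Theorem \ref{orders} gives $\Psi\cF(\pt)\simeq\Log\cF(\pt)\simeq\Sph^{\oplus 3}$. Hence the counit $\Psi\omega_\sharp\to\id$ is not an isomorphism, which proves (1).

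We have $\cF(-\times\A^1)\simeq\cF$ and $\cF(-\times\G_m)\simeq\bigoplus_\Z\cF$, so $\Omega_{\P^1}\cF\simeq\bigoplus_{\Z\setminus 0}\cF[-1]$. Hence $\cF':=\bigoplus_\N\cF$ satisfies $\Omega_{\P^1}\cF'[1]\simeq\cF'$. The sequential spectrum $(\cF',\cF'[1],\cF'[2],\ldots)$ proves (2), since $\cF$ is a retract of $\cF'$.

By Theorem \ref{main}, this sequential spectrum does not come from $\SH(\F_1)$, and its composite with $W\mapsto W^\circ$ does not come from $\logSH(\F_1)$. The last claim follows from \cite[Corollary 2.22]{Rob}, which identifies the formal inversion of a symmetric object with sequential spectra.
\end{proof}

\section{Logarithm functor: Case of torus actions}

In this section, we prove Theorem \ref{thm.D}. The inversion exchanges $\P^1(\chi)$ and $\P^1(-\chi)$, so the proof of Proposition \ref{box} is no longer available. We use the relation \eqref{eq.recurrence} instead.

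\begin{const}
Fix a lattice $\Lambda$. Let $\Sm^\Lambda/\F_1$ be the category of objects $Y\in\Sm/\F_1$ with an action of $T_\Lambda$ given by a homomorphism $\Lambda\to N_Y$, and equivariant morphisms. Define $\SmlSm^\Lambda/\F_1$ in the same way. Its affine objects are the products of objects $\A_\N(\chi)$, $\A^1(\chi)$, and $\G_m(\chi)$ for various $\chi\in\Hom(\Lambda,\Z)$. When no character is displayed, the action is trivial.

Every subdivision inherits the action, and equivariance of a morphism can be checked on a dense open subscheme. Hence the formulas of \S\ref{sec.functors} define sheaves $\Log\cF$ and $\Psi\cF$ on $\SmlSm^\Lambda/\F_1$ for every sheaf $\cF$ on $\Sm^\Lambda/\F_1$, and \eqref{eq.product} and \eqref{eq.torus} still hold. We call $\cF$ \emph{logarithmic} if
\[
\cF(X)\to\Log\cF(X\times\square(\chi_1)\times\cdots\times\square(\chi_n))
\]
is an isomorphism for all $X\in\Sm^\Lambda/\F_1$, $n\geq 0$, and $\chi_1,\ldots,\chi_n$.

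The multiplication $\square(\chi)\times\square\to\square(\chi)$, which is defined after an admissible blow-up, is an equivariant contraction. Hence $\Psi\cF$ is $\square(\chi)$-invariant. With this observation, the proofs of Lemma \ref{vanishing} and Propositions \ref{logpsi} and \ref{splitting} apply without change to the twisted objects.

A \emph{$\P^1$-stable realization} of $\Sm^\Lambda/\F_1$ is defined as before, with $\P^1$ carrying the trivial action. Its restriction to the trivial actions has a sign structure by Theorem \ref{signs}. For $Y\in\Sm^\Lambda/\F_1$, the actions of $T_{N_Y}$ and $T_\Lambda$ commute, so $M(Y)$ is a $G_{N_Y}$-module.
\end{const}

\begin{thm}
\label{equivariant}
For a $\P^1$-stable realization $M\colon\Sm^\Lambda/\F_1\to\cC$, the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(1)}] The sheaf $\varphi\circ M$ is logarithmic for every exact functor $\varphi\colon\cC^\op\to\Sp$.
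\item[\textup{(2)}] For every $\chi$, the functor $M$ sends the blow-up square of the origin in $\A^1(\chi)\times\A^1$ to a cocartesian square.
\item[\textup{(3)}] For every $\chi$, we have $p_+M(\P^1(\chi))\simeq 0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(t,x)$ be the coordinates on $X:=\A^1(\chi)\times\A^1$, let $X'$ be the blow-up of $X$ at the origin, and let $E$ be the exceptional divisor.

(1)$\Rightarrow$(2) By Proposition \ref{logpsi} and the Yoneda lemma, it suffices to show that every $\cH:=\Psi(\varphi\circ M)$ sends the square to a cartesian square. By Zariski descent, we may replace $X$ by its compactification $V:=(\P^2,\P^1)$ and $X'$ by the corresponding blow-up $V'$. The objects $V$ and $\square(\chi)\times\square$ have a common admissible blow-up, so $\cH(V)\simeq\cH(\pt)$. Over the two charts of $E$, the projection $V'\to E$ is a product with $\square(\chi)$ or $\square$, so $\cH(V')\simeq\cH(E)$.

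(2)$\Rightarrow$(3) If $v$ is a ray of an affine object $U$, then the action of the cocharacter $v$ extends to the monoid $\A^1$, and $0$ acts as a retraction onto the divisor $D_v$. Hence (S1) gives
\begin{equation}
\label{eq.ray}
[-v>0]M(U)\simeq 0,\qquad[v=0]M(U)\simeq M(D_v).
\end{equation}
Let $v_1,v_2$ be the rays of $X$, and set $w:=v_1+v_2$. Then $X'$ is covered by the affine objects $U_i$ with cones $\Cone(v_i,w)$. Consider the idempotent $e:=[v_1>0][v_2=0]$, which satisfies $e\leq[w>0]$ by \eqref{eq.boolean}.

The cocharacter $w$ acts trivially on $E$ and on the origin, so $e$ annihilates their motives. Hence (2) gives $eM(X')\simeq eM(X)$. The morphism $U_2\to X$ identifies the divisors $D_{v_2}$, so \eqref{eq.ray} gives $eM(U_2)\simeq eM(X)$. Therefore
\begin{equation}
\label{eq.cofiber}
e\cofib(M(U_1\cap U_2)\to M(U_1))\simeq 0.
\end{equation}
In the coordinates $(t/x,x)$, this inclusion is $\G_m(\chi)\times\A^1\to\A^1(\chi)\times\A^1$, and $w$ acts only on the second factor. Since $p_+G\simeq p_+A$, we may restrict to $x\neq 0$ in \eqref{eq.cofiber}. There we can use the coordinates $(t,x)$, and \eqref{eq.cofiber} becomes
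\[
p_+C\otimes G_0\simeq 0,\qquad C:=\cofib(M(\G_m(\chi))\to M(\A^1(\chi))).
\]
As $\unit$ is a summand of $G_0$, we obtain $p_+C\simeq 0$. Now $M(\P^1(\chi))$ is an extension of $C$ by $M(\P^1(\chi)-0)$, and $p_+$ annihilates the latter by \eqref{eq.ray}.

(3)$\Rightarrow$(1) Applying (3) to $\chi$ and $-\chi$, we see that $G$ acts on $M(\P^1(\chi))$ through $G_0$. Hence \eqref{eq.recurrence} with $k=1$ gives
\begin{equation}
\label{eq.glue}
[tx]+[tx^2]-[tx^3]=[t]\colon M(\P^1(\chi)\times\G_m)\to M(\P^1(\chi)).
\end{equation}
Set $Z:=\square(\chi)$, and let $Y\in\SBl_Z^1$ be obtained from $Z\times\square$ by adding the rays $(-1,1)$, $(-2,1)$, and $(-3,1)$. The monomials $tx$, $tx^2$, and $tx^3$ define morphisms to $\P^1(\chi)$ on the open subscheme $x\neq\infty$ of $\ul{Y}$. By Zariski descent, there is a morphism
\[
\beta\colon M(\ul{Y})\to M(\P^1(\chi))
\]
that equals the left-hand side of \eqref{eq.glue} on $x\neq\infty$ and the right-hand side on $x\neq 0$. Let $i_1,i_0\colon\P^1(\chi)\to\ul{Y}$ be the fiber $x=1$ and the strict transform of the fiber $x=0$. Then $\beta\circ[i_1]=\id$, and $\beta\circ[i_0]$ is the constant morphism $[0]$.

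Set $\cF:=\varphi\circ M$, and let $W$ be such that $W^\circ$ is a torus. By (P3), every morphism $[n]\to[1]$ in $\bDelta$ induces a morphism of pro-objects
\[
\widehat{W\times Z}^{\,n}\to\widehat{W}^n\times\widehat{Z}^n\to\widehat{W}^n\times\widehat{Z}^1\to\widehat{W}^n\times\ul{Y}.
\]
Applying $\cF$ to these morphisms yields a simplicial homotopy. Hence the two composites
\[
\Log\cF(W\times\ul{Y})\xrightarrow{i_0^*,\ i_1^*}\Log\cF(W\times\P^1(\chi))\to\Log\cF(W\times Z)
\]
are homotopic. By \eqref{eq.product}, $\beta$ induces a morphism $\Log\cF(W\times\P^1(\chi))\to\Log\cF(W\times\ul{Y})$. Precomposing with it, we see that
\[
\Log\cF(W;\P^1(\chi))\to\Log\cF(W;Z)
\]
is zero on homotopy groups. It is also surjective on homotopy groups by Proposition \ref{splitting}. Hence $\Log\cF(W;Z)\simeq 0$.

This holds for every $\varphi$, so Zariski descent and \eqref{eq.product} show that $\Log\cF$ is $\square(\chi)$-invariant. It remains to show $\cF(U)\simeq\Log\cF(U)$ for $U\in\Sm^\Lambda/\F_1$. This is Proposition \ref{zero} for the restriction of $M$ to the trivial actions and the functor $\varphi(M(U)\otimes-)$.
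\end{proof}

\begin{exm}
\label{stacks}
(1) Let $\cX$ be an algebraic stack with line bundles $\cL_1,\ldots,\cL_n$. They define a morphism $\cX\to\mathrm{B}T_\Lambda$ with $\Lambda=\Z^n$. The functor $Y\mapsto\cX\times_{\mathrm{B}T_\Lambda}[Y/T_\Lambda]$ sends $\square(\chi_i)$, for the $i$th coordinate $\chi_i$, to the projective completion of $\cL_i$ with its section at infinity. Take for $\cC$ the $\P^1$-stabilization of the Zariski sheaves on smooth representable $\cX$-stacks that satisfy excision for smooth blow-ups. Condition (2) of Theorem \ref{equivariant} holds by construction, so every such $\P^1$-spectrum is logarithmic.

(2) Repeat the proof of Corollary \ref{examples}(3) with $\Perf(\mathrm{B}T_{\Lambda,\Sph})$-linear $\infty$-categories and $M(Y):=U(\Perf([Y_\Sph/T_{\Lambda,\Sph}]))$. The pullbacks along the action and the projection $\G_m\times\P^1(\chi)\to\P^1(\chi)$ agree on the two semiorthogonal components generated by $\cO$ and $\cO(1)$. Hence $p_+$ acts on $M(\P^1(\chi))$ through its augmentation, which is zero, and condition (3) holds. Thus
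\[
Y\mapsto E\big(\cA\otimes_{\Perf(\mathrm{B}T_{\Lambda,\Sph})}\Perf([Y_\Sph/T_{\Lambda,\Sph}])\big)
\]
is logarithmic for every localizing invariant $E$ and every $\Perf(\mathrm{B}T_{\Lambda,\Sph})$-linear $\cA$. This includes torus equivariant $\Kth$-theory.
\end{exm}

\appendix

\section{Preorders and half-spaces}

Here we collect the convex geometry used above.

\begin{const}
\label{ord}
For a lattice $N$, let $\Ord(N)$ be the set of submonoids $Q\subset N$ with $Q\cup(-Q)=N$. We regard $Q$ as the set of nonnegative elements of a total preorder, and we call $Q=N$ the trivial preorder. The subgroup $K:=Q\cap(-Q)$ has a totally ordered, hence torsion free, quotient. The set $\Ord(N)$ underlies the Zariski--Riemann space of Ewald--Ishida \cite{EI}.

We give $\Ord(N)$ the topology of a closed subset of $\{0,1\}^N$. It is then a profinite set, contravariant in $N$. By Stone duality, its Boolean algebra of clopen subsets is generated by the sets $\{v\geq 0\}:=\{Q:v\in Q\}$ for $v\in N$, subject to the relations
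\[
\{v\geq 0\}\cup\{-v\geq 0\}=\Ord(N),\qquad\{v\geq 0\}\cap\{w\geq 0\}\subset\{v+w\geq 0\}.
\]
\end{const}

\begin{lem}
\label{farkas}
For $Q\in\Ord(N)$ and $v_1,\ldots,v_k\in N$, there is a linear form $m\colon N\to\Z$ such that $m(v_i)$ has the same sign as $v_i$ has for $Q$, for every $i$.
\end{lem}
\begin{proof}
Pass to $N/K$, discard the vectors that become zero, and change signs so that the remaining ones are positive. No nontrivial combination of them with nonnegative integer coefficients vanishes. Hence $0$ does not lie in their convex hull, and a separating rational hyperplane gives $m$.
\end{proof}

The following is a form of the classical argument for the vanishing of the coherent cohomology of complete toric varieties, see \cite[\S 3.5]{Ful}.

\begin{lem}
\label{halfspace}
Let $\Sigma$ be a complete smooth fan in $N$, and let $m\neq 0$ be a linear form on $N$. Let $B$ be a set of rays that contains all rays with $m<0$ and no ray with $m>0$. Then the poset of cones of $\Sigma$ having a ray in $B$ is contractible.
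\end{lem}
\begin{proof}
Passing to the face spanned by the rays in $B$ retracts this poset onto the poset of nonzero cones all of whose rays lie in $B$. The latter has the homotopy type of $Z_0$, the union of these cones in $N\otimes\R$ with the origin removed.

Write each point of $N\otimes\R$ as a nonnegative combination of the rays of a cone. Let $Z$ be the set of points with $m\leq 0$ that have a positive coefficient at some ray in $B$. The rays outside $B$ satisfy $m\geq 0$, so shrinking their coefficients is a deformation retraction of $Z$ onto $Z_0$. Finally, $Z$ lies between the open half-space $m<0$ and its closure. Hence $Z$ is star-shaped around any point with $m<0$.
\end{proof}

\end{document}
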